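\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\disc}{disc}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\A{\mathbb{A}}
\renewcommand\P{\mathbb{P}}
\newcommand\p{\mathfrak{p}}
\newcommand\ov{\overline}

\begin{document}

\title[Cubic curves and singular K3 surfaces]
{Cubic curves without cubic points and the Hasse principle for singular K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

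\begin{abstract}
We prove that there are singular K3 surfaces whose failure of the Hasse principle is not explained by algebraic Brauer classes. Van Luijk deduced this from the hypothetical existence of a certain plane cubic. We weaken his hypotheses, show that the weaker ones are satisfied over every number field containing a fixed one, and give explicit examples over $\Q$ by a related construction.
\end{abstract}

\maketitle

\section{Introduction}

A smooth projective variety $X$ over a number field $k$ may have points over every completion of $k$ and none over $k$, as Selmer's curve $3x^3+4y^3+5z^3=0$ shows. Such failures of the Hasse principle are often explained by the Brauer group. Each subset $B\subset\Br X$ cuts out a set $X(\A_k)^B$ of adelic points that contains $X(k)$, and this set may be empty. The classes in the kernel $\Br_1X$ of $\Br X\to\Br\ov X$ are called algebraic, and the others transcendental.

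Skorobogatov \cite{Sk} conjectured that the Brauer group explains every failure of the Hasse principle on a K3 surface. For surfaces of geometric Picard number $1$, algebraic classes are known not to suffice \cite{HV,BV}. At the other extreme are the singular K3 surfaces, which have geometric Picard number $20$. On these one knows transcendental obstructions to weak approximation \cite{IS,AN} and algebraic obstructions to the Hasse principle \cite{CN,GLN}. We are not aware of an earlier example in which the Hasse principle fails without an algebraic obstruction.

Van Luijk \cite{vL} proposed a source of examples. To a smooth plane cubic $C$ he attached a K3 surface $Y_C$, the minimal resolution of a quotient of $C\times C$. It is singular exactly when the Jacobian of $C$ has complex multiplication. Call a point \emph{$k$-cubic} if it is defined over a cyclic cubic extension of $k$. Suppose that $C$ is given by $ax^3+by^3+cz^3=0$ with $abc$ not a cube, that $C$ has points everywhere locally, and that $C$ has no $k$-cubic points. Then \cite[Thm.~1.1]{vL} gives $Y_C(\A_k)^{\Br_1}\ne\emptyset$ and $Y_C(k)=\emptyset$. No such curve is known. For $k=\Q$, Navone \cite{Na} and Zhu \cite{Zh} replaced $\Br_1$ by the full Brauer group, so such a curve over $\Q$ would contradict Skorobogatov's conjecture.

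We weaken the hypotheses until they can be satisfied. Call a finite place $v$ \emph{special} for an elliptic curve $E$ if $v\nmid3$, the reduction at $v$ is good, and Frobenius acts on $E[9]$ as multiplication by $1$, $4$, or $7$.

\begin{theorem}\label{main}
Let $k$ be a number field and $C\subset\P^2_k$ a smooth cubic such that
\begin{enumerate}
\item $C(k_v)\neq\emptyset$ for every place $v$ that is not special for the Jacobian of $C$,
\item $C$ has no $k$-cubic points.
\end{enumerate}
Then $Y_C(\A_k)^{\Br_1}\neq\emptyset$ and $Y_C(k)=\emptyset$.

Over every number field $k$ containing $j(81\sqrt{-2})$ there are infinitely many pairwise nonisomorphic cubics $C$ that satisfy {\rm(1)} and {\rm(2)} and for which $Y_C$ is a singular K3 surface. Each has points over all completions of $k$ but one.
\end{theorem}

The first part contains van Luijk's theorem, and the second makes its conclusion unconditional, for his own surfaces. The number $j(81\sqrt{-2})$ has degree $54$. A different quotient gives examples over $\Q$.

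\begin{theorem}\label{overQ}
The minimal smooth projective models $W_1$ and $W_2$ of
\begin{align*}
s^3&=23\,(x^3-6x-3)(u^3-u-1),\\
s^3&=65\,(x^3-5)(u^3+u^2-4u+1)
\end{align*}
are singular K3 surfaces with $\Br_1W_i=\Br\Q$, $W_i(\A_\Q)\neq\emptyset$, and $W_i(\Q)=\emptyset$. The surface $W_1$ is the minimal resolution of a quotient of $C\times C$, defined over $\Q$, where $C$ is the cubic $x^3-6xy^2-3y^3=23z^3$. The surface $W_2$ is the minimal resolution of a quotient of the product of an elliptic curve and the everywhere locally solvable cubic $x^3+25y^3+169z^3=0$.
\end{theorem}

We do not decide whether a cubic without $k$-cubic points can have points over \emph{all} completions. Our proofs rest on the reciprocity law for the Brauer group and do not contradict Skorobogatov's conjecture.

In section \ref{points} we attach Brauer classes to cubic points. These are cup products like those of Skorobogatov and Zarhin \cite{SZ}, formed on the twisted abelian varieties used by Mazur and Rubin \cite{MR}. In section \ref{algebraic} we show that (1) excludes an algebraic obstruction. Section \ref{proofmain} contains the construction of the cubics and the proof of Theorem \ref{main}, and section \ref{rationals} the proof of Theorem \ref{overQ}. We end with two questions.

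\section{Points on the K3 surface of a plane cubic}\label{points}

Let $K$ be a field of characteristic $0$ with absolute Galois group $\Gamma_K$. Let $C\subset\P^2_K$ be a smooth cubic with line section $H$ and Jacobian $E$. Put
\begin{align*}
V&=\{(x_0,x_1,x_2)\in C^3 : (x_0)+(x_1)+(x_2)\sim H\}\cong C\times C,\\
A&=\{(x_0,x_1,x_2)\in E^3 : x_0+x_1+x_2=0\}.
\end{align*}
Then $V$ is a torsor under $A$, and $\rho(x_0,x_1,x_2)=(x_1,x_2,x_0)$ acts on both. We identify the fixed loci with the set $\Pi$ of flexes of $C$ and with $E[3]$, both embedded diagonally. Let $c\in H^1(K,E[3])$ be the class of the torsor $\Pi$, and define $q\colon V\to A$ by $q(x)=x-\rho x$.

The minimal resolution $Y=Y_C$ of $V/\rho$ is a K3 surface of geometric Picard number $18+\operatorname{rk}\End\ov E$ \cite[\S\S2--3]{vL}. It contains $U=(V\setminus\Pi)/\rho$. The complement of $U$ consists of two $(-2)$-curves above each flex, which correspond to the two eigenlines of $\rho$ on the tangent plane.

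We use two facts from \cite{ON}. First, there is a map $\operatorname{Ob}\colon H^1(K,E[3])\to\Br K$, compatible with field extensions, that vanishes exactly on the classes $c$ of plane cubics. In particular it vanishes on the Kummer image of $E(K)$. Second, if $E[3]\subset E(K)$, then $\operatorname{Ob}$ is the cubic norm residue symbol on $H^1(K,E[3])\cong(K^*/K^{*3})^2$.

For a character $\chi\colon\Gamma_K\to\Z/3\Z$, let $V_\chi$ and $A_\chi$ be the twists with Galois action $\sigma*x=\rho^{\chi(\sigma)}\sigma x$. Every point of $U(K)$ lifts to $V_\chi(K)$ for some $\chi$. Let $n>1$ be a power of $3$, and write $\delta_n$ for the Kummer map of multiplication by $n$. The map
$$r\colon A[n]\to E[3],\qquad r(x)=\tfrac n3(x_0-x_1),$$
is $\rho$-invariant. It gives $\kappa=r_*\delta_n\colon A_\chi(K)\to H^1(K,E[3])$, which does not depend on $n$.

\begin{lemma}\label{kappa}
A point $a\in A_\chi(K)$ lies in $q(V_\chi(K))$ if and only if $\kappa(a)=c$. For $T\in E(K)[3]$ we have $\kappa(T)=\chi\otimes T$.
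\end{lemma}
\begin{proof}
We have $3=(1-\rho)(1-\rho^2)$ on $A$, and $1-\rho^2=-r$ on $A[3]$. Hence $-\kappa$ is the Kummer map of $1-\rho$. If $a=(1-\rho)z$, then $q^{-1}(a)=\Pi+z$ is a torsor under $E[3]$ of class $c-\kappa(a)$. This proves the first claim. For $a=T$ take $z=(T,0,-T)$; then $\sigma*z-z=-\chi(\sigma)T$.
\end{proof}

\begin{lemma}\label{cubicpoint}
If $C$ has a $K$-cubic point, then $\kappa(a)=c+\delta_3R$ for some $\chi$, some $a\in A_\chi(K)$, and some $R\in E(K)$.
\end{lemma}
\begin{proof}
Let $P\in C(l)$, where $\Gal(l/K)=\langle\sigma\rangle$ has order $3$. The divisor $H'=(P)+(\sigma P)+(\sigma^2P)$ gives another plane embedding of $C$, of class $c+\delta_3(H'-H)$. For this embedding $(P,\sigma P,\sigma^2P)$ lies in $V_\chi(K)$, where $\chi(\sigma)=-1$. Apply Lemma \ref{kappa}.
\end{proof}

\begin{lemma}\label{tame}
Let $K$ be a $p$-adic field with $p\ne3$, and assume that $E$ has good reduction. Let $a\in A_\chi(K)$. If $\chi$ is unramified, then so are $\delta_na$ and $\kappa(a)$. If $\chi$ is ramified, then $a\in T+nA_\chi(K)$ for some $T\in E(K)[3]$, and $\kappa(a)=\chi\otimes T$.
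\end{lemma}
\begin{proof}
In the first case $A_\chi$ has good reduction. In either case $A_\chi(K)$ is the product of a finite group and a free $\Z_p$-module, so $a$ is congruent modulo $n$ to a point of $3$-power order. If $\chi$ is ramified, then inertia acts on $A_\chi[3^\infty]$ through $\langle\rho\rangle$, so this point is fixed by $\rho$.
\end{proof}

\begin{lemma}\label{localpoints}
In the situation of Lemma \ref{tame}, assume $E[3]\subset E(K)$ and $C(K)=\emptyset$. Then $c=\chi\otimes T$ with $\chi$ ramified and $T\neq0$. We have $V_{\chi'}(K)\neq\emptyset$ if and only if $\chi'=\pm\chi$.
\end{lemma}
\begin{proof}
Unramified classes lie in $\delta_3E(K)$, so $c$ is ramified. The norm residue symbol is a nondegenerate alternating form on the plane $K^*/K^{*3}$. As $\operatorname{Ob}(c)=0$, the two components of $c$ are linearly dependent. The last claim follows from Lemmas \ref{kappa} and \ref{tame}.
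\end{proof}

We write the Weil pairing $e_n$ of $E$ additively, and put
$$b(x,y)=e_n(x_0,y_1)-e_n(x_1,y_0)\qquad(x,y\in A[n]).$$
The form $x_0y_1-x_1y_0$ on $\{x\in\Z^3:\sum x_i=0\}$ is unimodular and $\rho$-invariant. It therefore identifies $A_\chi$ with its dual, and $b$ is the resulting Weil pairing. If $K$ is a local field, then the image of $\delta_n$ is isotropic for the cup product defined by $b$ \cite[\S I.3]{Mi}.

Let $\varphi$ be a $\Gamma_K$-endomorphism of $E[n]$, acting coordinatewise on $A[n]$. Define
$$\beta_\varphi(a)=\delta_na\cup\varphi\,\delta_na\in H^2(K,\mu_n)\subset\Br K\qquad(a\in A_\chi(K)).$$
Lift $\varphi$ to a $\Z_3$-linear endomorphism $\tilde\varphi$ of the Tate module of $E$, and write
$$\sigma\tilde\varphi\sigma^{-1}-\tilde\varphi=n\,\partial_\sigma\qquad(\sigma\in\Gamma_K).$$
We view $\partial_\sigma$ as an endomorphism of $E[3]$. It has trace zero and depends only on the action of $\sigma$ on $E[3n]$. If $\sigma$ fixes $E[3]$, then $\partial_\sigma$ does not depend on the lift.

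\begin{proposition}\label{torsion}
Let $K$ be a local field and $T\in E(K)[3]$. Then
$$\beta_\varphi(T)=-\chi\cup\epsilon_T,\qquad\text{where }\ \epsilon_T(\sigma)=e_3(T,\partial_\sigma T).$$
\end{proposition}
\begin{proof}
Choose $y\in A[3n]$ with $ny=T$, and compute $\delta_nT$ and $\delta_n(\varphi T)$ from $y$ and $\tilde\varphi y$. The cocycle $\delta_n(\varphi T)-\varphi\,\delta_nT$ sends $\sigma$ to
$$\sigma*\tilde\varphi y-\tilde\varphi(\sigma*y)=\partial_\sigma T.$$
By isotropy $\delta_nT\cup\delta_n(\varphi T)=0$, so $\beta_\varphi(T)=-\delta_nT\cup\partial T$. For $x\in A[n]$ and $S\in E[3]$ we have $b(x,S)=e_3(r(x),S)$. The formula now follows from $r_*\delta_nT=\chi\otimes T$.
\end{proof}

\section{The algebraic Brauer group of the surface}\label{algebraic}

Let $L\subset\Pic\ov Y$ be generated by the $18$ exceptional curves. Let $\check L$ be its dual lattice and $\Lambda$ its saturation in $\Pic\ov Y$. Then $\Lambda/L\subset\check L/L\cong\F_3^9$. Interchanging $x_0$ and $x_1$ induces an involution $\iota$ of $Y$. We call a class constant if it comes from the ground field.

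\begin{lemma}\label{odd}
The $3$-primary part of $H^1(K,\Pic\ov Y)$ is the image of $H^1(K,\Lambda)$, and $\iota$ acts on it as $-1$.
\end{lemma}
\begin{proof}
We have $\Pic\ov U=\Pic\ov Y/L$. The pullback $\Pic\ov U\to\NS(\ov V)$ has torsion kernel, because $\rho$ fixes only finitely many points of $\Pic^0\ov V$. So $\Pic\ov Y/\Lambda$ embeds in $\NS(\ov V)\cong\Z^2\oplus\End\ov E$, on which $\Gamma_K$ acts through a group of order at most $2$. Hence $H^1(K,\Pic\ov Y/\Lambda)$ is killed by $2$.

As $L$ is a permutation module, $H^1(K,\Lambda)$ embeds in $H^1(K,\Lambda/L)$, which is killed by $3$. The involution fixes each flex and conjugates $\rho$ to $\rho^{-1}$. It therefore exchanges the two curves above each flex, and acts as $-1$ on $\check L/L$.
\end{proof}

From now on $C$ is defined over a number field $k$.

\begin{proposition}\label{constant}
Let $v$ be special for $E$, put $K=k_v$, and assume $C(K)=\emptyset$. Then every $\gamma\in\Br_1Y_K$ of $3$-power order takes a single value on $U(K)$.
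\end{proposition}
\begin{proof}
We work over $K$, which contains $\mu_3$. Write $c=\chi\otimes T$ as in Lemma \ref{localpoints}, and let $l/K$ be the extension cut out by $\chi$. Let $\chi_U\in H^1(U,\Z/3\Z)$ be the class of the cover $V\setminus\Pi\to U$.

Let $\mathcal F$ be the kernel of $H^2(U,\mu_3)\to H^2(\ov U,\mu_3)$. All units on $\ov U$ are constant, so $H^1(\ov U,\mu_3)=\Lambda/L$. Since $H^3(K,\mu_3)=0$, the Hochschild--Serre spectral sequence gives a surjection $h\colon\mathcal F\to H^1(K,\Lambda/L)$, whose kernel consists of the constant classes. Pullback to $\ov V\setminus\Pi$ gives an exact sequence
$$0\to\mu_3\to H^1(\ov U,\mu_3)\to\Hom(A[3],\mu_3)^\rho=\Hom(E[3],\mu_3),$$
where the equality is induced by $r$. The last module has trivial Galois action. Thus $h$ induces a map
$$h'\colon\mathcal F\to\Hom\big(\Gamma_K,\Hom(E[3],\mu_3)\big),$$
which can be computed on $V\setminus\Pi$. Modulo constants, every element of its kernel has the form $\chi_U\cup u$ with $u\in K^*/K^{*3}$.

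By Lemma \ref{odd}, the restriction of $\gamma$ to $U$ is, up to a constant, the image of some $\gamma'\in\mathcal F$ for which $h(\gamma')$ comes from $H^1(K,\Lambda)$. The exceptional curves are defined over $l$, so $H^1(l,\Lambda)=0$. Hence $h'(\gamma')=\chi\otimes w$ for some $w\in\Hom(E[3],\mu_3)$.

We compare $\gamma'$ with a cup product. Let $\mathcal A\to U$ be the twist of $A$ by $\chi_U$. The map $q$ descends to a section of $\mathcal A$, with Kummer class $\xi\in H^1(U,\mathcal A[3])$. The proof of Lemma \ref{kappa} gives $r_*\xi=c$. Let $B$ be a symmetric $\mu_3$-valued bilinear form on $E[3]$. Write $B(x,y)=e_3(x,\varphi y)$ and put $\beta=\xi\cup\varphi\xi\in H^2(U,\mu_3)$. Over $l$ the class $\xi$ comes from $\ker r=E[3]$, on which $b$ vanishes. So $\beta$ vanishes on $U_l$, and in particular $\beta\in\mathcal F$.

On $V\setminus\Pi$ the class $\xi$ has coordinates $\xi_i$ with $\xi_0-\xi_1=c$. The cup product defined by $B$ is alternating on $H^1$, so there
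$$\beta=\xi_0\cup_B\xi_1-\xi_1\cup_B\xi_0=2\,c\cup_B\xi_1.$$
Over $\ov K$ the class $\xi_1$ is the homomorphism $x\mapsto x_1-x_2=r(x)$ from $A[3]$ to $E[3]$. Hence $h'(\beta)=\pm\chi\otimes B(T,\cdot\,)$. As $T\neq0$, we can choose $B$ so that $h'(\beta)=h'(\gamma')$. Then
$$\gamma=\beta+\chi_U\cup u+\text{constant}\qquad\text{in }\Br U.$$

It follows that $\chi_U\cup u$ extends to $Y_l$. The cover $\chi_U$ is ramified along each exceptional curve, so the residue of $\chi_U\cup u$ there is $u^{\pm1}$. Thus $u$ is a cube in $l$, and $\chi\cup u=0$. By Lemma \ref{localpoints}, each point of $U(K)$ lifts to some $x\in V_{\pm\chi}(K)$, so $\chi_U\cup u$ vanishes at it. The value of $\beta$ there is $\beta_\varphi(q(x))$. This is zero by Lemma \ref{tame} and Proposition \ref{torsion}, since $\Gamma_K$ acts on $E[9]$ by scalars and so $\partial=0$.
\end{proof}

For classes of order prime to $3$ we use multiplication maps, as in \cite{CV,Zh}. For $s\equiv1\pmod3$, define $[s]\colon V_\chi\to V_\chi$ by $[s]x=o+s(x-o)$. This does not depend on $o\in\Pi$, and it commutes with permutations of the coordinates.

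\begin{lemma}\label{primetothree}
Let $\gamma\in\Br Y$ be killed by an integer $m$ prime to $3$. There is $\gamma_*\in\Br k$ such that, for every place $v$ and every $x\in V_\chi(k_v)$ with $[m^4]x\notin\Pi$, the value of $\gamma$ at the image of $[m^4]x$ is $\gamma_*$.
\end{lemma}
\begin{proof}
By purity, the pullback of $\gamma$ to $V_\chi\setminus\Pi$ extends to a class $\gamma_\chi\in\Br V_\chi$. Lift it to $H^2(V_\chi,\mu_m)$. The map $[m^2]$ acts as zero on $H^i(\ov V,\mu_m)$ for $i=1,2$. By the Hochschild--Serre spectral sequence, $[m^4]^*\gamma_\chi$ comes from $H^2(k_v,\mu_m)$. Evaluating on the zero-cycle $\Pi$ shows that it equals $\frac19\gamma_\chi(\Pi)$. This does not depend on $\chi$, as can be checked over the extension cut out by $\chi$. For $\chi=0$ it comes from an element of $\Br k$ that does not depend on $v$.
\end{proof}

\begin{proposition}\label{noalgebraic}
If $C(k_v)\neq\emptyset$ for all places $v$ that are not special for $E$, then $Y(\A_k)^{\Br_1}\neq\emptyset$.
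\end{proposition}
\begin{proof}
Modulo constants, $\Br_1Y$ embeds in the finite group $H^1(k,\Pic\ov Y)$. Choose finitely many generators, each of which has $3$-power order or is killed by a fixed $m$ prime to $3$. By Lemma \ref{odd} we may replace each generator $\gamma$ of the first kind by $\frac12(\gamma-\iota^*\gamma)$, so that $\iota^*\gamma=-\gamma$.

If $C(k_v)\ne\emptyset$, choose $x_v\in V(k_v)$ with its first two coordinates equal. Otherwise choose $x_v\in V_\chi(k_v)$ by Lemma \ref{localpoints}. There are infinitely many choices, so we may assume $[m^4]x_v\notin\Pi$. Let $y_v\in U(k_v)$ be the image of $[m^4]x_v$.

By Lemma \ref{primetothree}, the adelic point $(y_v)$ is orthogonal to the generators killed by $m$. For the others we have $\gamma(\iota y_v)=\gamma(y_v)$, either because $\iota y_v=y_v$ or by Proposition \ref{constant}. Hence $\gamma(y_v)=0$.
\end{proof}

\section{Ordinary cubics and the proof of the main theorem}\label{proofmain}

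In this section $E/k$ has potentially good ordinary reduction at every place $v\mid3$. For such $v$, let $E_v^+\cong\Q_3/\Z_3$ be the kernel of reduction on $E[3^\infty]$. It is stable under $\Gamma_{k_v}$. We fix a $\Gamma_k$-endomorphism $\varphi$ of $E[n]$ that preserves $E_v^+[n]$ for all $v\mid3$. The proof of the next lemma follows the usual description of the Kummer image at an ordinary place \cite[\S2]{Gr}.

\begin{lemma}\label{bad}
Let $v$ be a finite place. Suppose that $v\nmid3$ and $E(k_v)[3]=0$, or that $v\mid3$ and $\Gamma_{k_v}$ acts nontrivially on $E[3]/E_v^+[3]$. Then $\beta_\varphi$ vanishes on $A_\chi(k_v)$ for every $\chi$.
\end{lemma}
\begin{proof}
A nonzero $3$-primary torsion $\Z[\rho]$-module has a nonzero $\rho$-invariant element. So in the first case $A_\chi(k_v)$ has no $3$-torsion, and is therefore $3$-divisible.

In the second case, let $M^+\subset A_\chi[3^\infty]$ consist of the points with coordinates in $E_v^+$, and let $M^-$ be the quotient. Its $\rho$-invariants are $E[3]/E_v^+[3]$, so $H^0(k_v,M^-)=0$. Consider the Kummer map
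$$A_\chi(k_v)\otimes\Q_3/\Z_3\to H^1(k_v,M^-).$$
Over a finite extension $l/k_v$ the variety $A_\chi$ acquires good reduction, and $M^-$ is the $3$-power torsion of the special fiber. Over $l$ the map vanishes, because the special fiber has finitely many rational points. So its image over $k_v$ is divisible and killed by $[l:k_v]$, hence zero. As $H^1(k_v,M^-[n])$ injects into $H^1(k_v,M^-)$, each class $\delta_na$ comes from $H^1(k_v,M^+[n])$. Now $\varphi$ preserves $M^+[n]$, and $b$ vanishes on it because $E_v^+[n]$ is cyclic.
\end{proof}

\begin{proposition}\label{construction}
Suppose that some $\sigma\in\Gamma_k$ fixes $E[3]$ and has $\partial_\sigma\neq0$. After replacing $E$ by a suitable quadratic twist, there are infinitely many places $\p\nmid3$ of good reduction with the following properties.
\begin{enumerate}
\item[(a)] A Frobenius element at $\p$ acts on $E[3n]$ as $\sigma$ did before twisting.
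\item[(b)] There is a plane cubic $C/k$ with Jacobian $E$ and without $k$-cubic points, such that $C(k_v)=\emptyset$ exactly for $v=\p$.
\end{enumerate}
\end{proposition}
\begin{proof}
At a finite place there are at least four characters of order dividing $2$. For at most two of them does the twist of $E$ fail the hypothesis of Lemma \ref{bad}. By weak approximation, we may twist so that the hypothesis holds at all places above $3$ and all places where $E$ had bad reduction. We also require the twist to ramify at one further finite place. At each new place of bad reduction, inertia contains an element $\tau$ acting as $-1$ on the twisted Tate module, so the hypothesis holds there too. Fix such a $\tau$. After replacing $\sigma$ by $\sigma\tau$ if necessary, $\sigma$ acts on the twisted Tate module as it did on the original one.

Let $S$ consist of the infinite places, those above $3$, and those of bad reduction. Let $N$ be the finite extension of $k(E[3])$ cut out by all classes in $H^1(k,E[3])$ that are unramified outside $S$. Conjugation by $\tau$ acts as $-1$ on the elementary abelian $3$-group $\Gal(N/k(E[3]))$, and trivially on $\Gal(k(E[3n])/k(E[3]))$. So these two extensions are linearly disjoint. By Chebotarev's theorem, infinitely many $\p\notin S$ split completely in $N$ and satisfy (a).

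Fix such a $\p$. As $\partial_\sigma$ is nonzero of trace zero, it is not a scalar, so there is $T\in E[3]$ with $e_3(T,\partial_\sigma T)\neq0$. Every class unramified outside $S$ vanishes at $\p$. By Poitou--Tate duality \cite[Thm.~I.4.10]{Mi}, every element of $H^1(k_\p,E[3])/H^1_{\rm nr}(k_\p,E[3])$ therefore lifts to a global class that is trivial on $S$ and unramified outside $S\cup\{\p\}$. Since $\mu_3\subset k_\p$, we can choose such a class $c$ that maps the inertia group at $\p$ onto $\langle T\rangle$.

The class $c$ lies in $\delta_3E(k_v)$ exactly for $v\neq\p$. Hence $\operatorname{Ob}(c)$ is locally trivial away from $\p$, and so is zero. Thus $c$ is the class of a plane cubic $C$ with the required local points.

Suppose that $C$ has a $k$-cubic point, and take $a\in A_\chi(k)$ as in Lemma \ref{cubicpoint}. Outside $S$, the classes $\kappa(a)$ and $c$ agree on inertia. We compute the local invariants of $\beta_\varphi(a)\in\Br k$. They vanish on $S$, by Lemma \ref{bad} and because $n$ is odd. For $v\notin S\cup\{\p\}$, Lemma \ref{tame} shows that $\delta_na$ is unramified or zero, so the invariant vanishes again.

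At $\p$, Lemma \ref{tame} shows that $\chi$ is ramified and that $a\equiv\pm T$ modulo $n$. By Proposition \ref{torsion}, the local class is $-\chi\cup\epsilon_T$. Here $\epsilon_T$ is unramified, and nonzero by the choice of $T$. So the invariant at $\p$ is nonzero, contradicting the reciprocity law.
\end{proof}

\begin{example}
Let $k$ be any number field, $\ell>3$ a prime unramified in $k$, and $t=\ell+3$. The curve $E\colon x^3+y^3+z^3=txyz$ has $E[3]\cong\mu_3\oplus\Z/3\Z$. It has good ordinary reduction at $3$, with $E_v^+[3]=\mu_3$. Take $n=3$, and let $\varphi$ be the projection onto $\mu_3$. The $j$-invariant $t^3(t^3+216)^3/(t^3-27)^3$ has valuation $-3$ at $\ell$. So some inertia element $\sigma$ acts on $E[9]$ as $1+3\nu$, with $\nu$ nilpotent and nonzero modulo $3$. Then $\partial_\sigma=\nu\varphi-\varphi\nu\neq0$. By Proposition \ref{construction} and Lemma \ref{localpoints}, every number field $k$ carries infinitely many plane cubics that have no $k$-cubic points, although at every place $v$ they have a $k_v$-rational or $k_v$-cubic point.
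\end{example}

In this example $\p$ is not special. To make it special we take $n=9$.

\begin{lemma}\label{cm}
If $k$ contains $j(81\sqrt{-2})$, then the hypotheses of Proposition \ref{construction} hold for $n=9$, some $E/k$ with complex multiplication, some $\varphi$, and some $\sigma$ that acts on $E[9]$ as a scalar.
\end{lemma}
\begin{proof}
Let $\alpha^2=-2$, and put $R_i=\Z[3^i\alpha]\otimes\Z_3$. For $i\geq1$, the order $\Z[3^i\alpha]$ has class number $2\cdot3^{i-1}$. Hence there is a largest $m$ for which some elliptic curve over $k$ has geometric endomorphism ring $\Z[3^m\alpha]$, and $m\geq4$. Identify the Tate module of this curve with $R_m$. Each element of $\Gamma_k$ acts as $z\mapsto uz$ or as $z\mapsto u\bar z$, where $u=s+3^mt\alpha$ with $s\in\Z_3^*$ and $t\in\Z_3$.

The lattice $R_{m-2}$ is Galois stable, so it is the Tate module of an isogenous curve $E/k$. It has the basis $e=3^{m-2}\alpha$, $f=1$, and the action is
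$$e\mapsto\pm se,\qquad f\mapsto sf+9te\pmod{27}.$$
So $e\mapsto e$, $f\mapsto-f$ defines a $\Gamma_k$-endomorphism $\varphi$ of $E[9]$. As $3$ splits in $\Q(\alpha)$, the reduction above $3$ is potentially good and ordinary. The Tate module of $E_v^+$ is an eigenline of $\alpha$, so it is generated by $e+3^{m-2}\alpha_0f$, where $\alpha_0\in\Z_3$ and $\alpha_0^2=-2$. Since $m\geq4$, the group $E_v^+[9]$ is generated by $e$, and $\varphi$ preserves it.

Suppose that $3\mid t$ for all elements that act linearly. These then preserve each of the three lattices $wR_{m+1}$ with $w\in R_m^*$. So $\Gamma_k$ permutes the three lattices through a group of order at most $2$, and fixes one. This gives a curve over $k$ with endomorphism ring $\Z[3^{m+1}\alpha]$, contrary to the choice of $m$.

Hence some element acts linearly with $3\nmid t$. Its square $\sigma$ has $3\nmid t$ and $s\equiv1\pmod3$. It fixes $E[3]$ and acts on $E[9]$ as $s$. The displayed formula gives $\partial_\sigma\neq0$.
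\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition (1) gives $Y_C(\A_k)^{\Br_1}\neq\emptyset$ by Proposition \ref{noalgebraic}. A rational point of $Y_C$ would give a Galois stable $\rho$-orbit in $V$, and hence a $k$-cubic point of $C$. So (2) gives $Y_C(k)=\emptyset$.

If $k$ contains $j(81\sqrt{-2})$, apply Proposition \ref{construction} to the data of Lemma \ref{cm}. By (a) the places $\p$ are special, so by (b) the resulting cubics satisfy (1) and (2). Different places give nonisomorphic cubics. Their Jacobian has complex multiplication, so $Y_C$ has geometric Picard number $20$.
\end{proof}

\begin{remark}
For these cubics, consider the class $\xi\cup\varphi\xi\in\Br U$, formed with $n=9$. The local computations in Proposition \ref{construction} show that it vanishes on $U(k_v)$ for $v\neq\p$, and has invariant $\pm\frac13$ on $U(k_\p)$. A class that vanishes on $U(k_v)$ for almost all $v$ extends to $Y$ \cite[Thm.~2.1.1]{Ha}. So the failure of the Hasse principle is explained by a transcendental class. The same pattern of invariants occurs in \cite{CN,BV}.
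\end{remark}

\section{Examples over the rational numbers}\label{rationals}

Let $f$ and $g$ be irreducible binary cubic forms over $\Q$ with
\begin{equation}\label{discs}
\disc f\cdot\disc g\in-27\,\Q^{*6}.
\end{equation}
Let $C_f$ and $C_g$ be the plane cubics $z^3=f(x,y)$ and $w^3=g(u,v)$. Let $\mu_3$ act on their product by $(z,w)\mapsto(\zeta z,\zeta^{-1}w)$, and let $W$ be the minimal resolution of the quotient. It is birational to $s^3=f(x,1)g(u,1)$, and it does not change when $(f,g)$ is replaced by $(tf,t^{-1}g)$. Over $\ov\Q$ it is the singular K3 surface of discriminant $-3$ studied by Shioda and Inose \cite{SI}.

\begin{proposition}\label{Hone}
We have $H^1(\Q,\Pic\ov W)=0$.
\end{proposition}
\begin{proof}
Let $\Pi_f$ and $\Pi_g$ be the sets of zeros of $f$ and $g$. There are two exceptional curves above each $(i,j)\in\Pi_f\times\Pi_g$. One meets the image $F_i$ of $\{i\}\times C_g$, and the other meets the image $G_j$ of $C_f\times\{j\}$. The fibration $W\to C_f/\mu_3$ has three fibers of type $IV^*$, so its geometric Mordell--Weil rank is zero. Torsion sections inject into the component group of such a fiber, so the $G_j$ are the only sections. Hence the $F_i$, the $G_j$, and the lattice $L$ of exceptional curves generate $\Pic\ov W$.

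Let $N$ be the image of $\Pic\ov W\to\check L$. The kernel is spanned over $\Q$ by the fibers of the two projections, so it has trivial Galois action. Hence $H^1(\Q,\Pic\ov W)$ embeds in $H^1(\Q,N)$. As $\check L$ is a permutation module, the latter is a quotient of $H^0(\Q,\check L/N)$.

Identify $\check L/L$ with the space of functions $\Pi_f\times\Pi_g\to\F_3$. Up to sign, $F_i$ and $G_j$ map to the indicator functions of the rows and columns. So $\check L/N=M_f\otimes M_g$, where $M_f$ is the space of functions $\Pi_f\to\F_3$ modulo constants, and likewise for $g$. The $A_3$-invariants of $M_f$ form a line, on which $S_3$ acts by the sign.

The Galois image in $S_3\times S_3$ is transitive on both $\Pi_f$ and $\Pi_g$. By \eqref{discs} it contains an element whose two signs differ. It therefore contains $A_3\times A_3$, and that element acts as $-1$ on the line $(M_f\otimes M_g)^{A_3\times A_3}$. Thus $H^0(\Q,\check L/N)=0$.
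\end{proof}

\begin{proposition}\label{nopoints}
Assume that $f$ defines the extension $\Q_3(\sqrt[3]2)$ of $\Q_3$, and that $g$ defines the unramified cubic extension of $\Q_3$. Assume also that no prime is totally ramified in both of the cubic number fields defined by $f$ and $g$. Then $W(\Q)=\emptyset$.
\end{proposition}
\begin{proof}
Suppose $W(\Q)\neq\emptyset$. As $f$ and $g$ are irreducible, $f(x,y)g(u,v)$ represents a nonzero cube. After rescaling, we may assume that there are points $p\in C_f(\Q)$ and $p'\in C_g(\Q)$.

Let $\zeta$ be a primitive cube root of unity, $F=\Q(\zeta)$, and $\lambda=\zeta-\zeta^2$. Write $E_a$ for the curve $y^2=x^3+16a$, and put $\Delta=\disc f$. The Jacobian of $C_f$ is $E=E_\Delta$. By \eqref{discs}, the Jacobian of $C_g$ is the quadratic twist by $F$ of $E'=E_{1/\Delta}$. We obtain points
$$P=\zeta p-\zeta^2p\in E(F),\qquad Q=\zeta p'-\zeta^2p'\in E'(\Q).$$
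Up to a common sign, $\lambda^{-1}P$ consists of the points $p-o$ with $o\in\Pi_f$. So $\lambda^{-1}P\cong\Pi_f$ as $\Gamma_F$-sets, and likewise $\lambda^{-1}Q\cong\Pi_g$. We write $d_i$ for the Kummer map of $\lambda^i$.

The curve $E_1$ has good reduction outside $3$, and $E_1[3]\subset E_1(F)$. So $\Gamma_F$ acts on its Tate module through a character $\psi$ with values in $1+3\Z_3[\zeta]$. In particular $\psi\equiv\bar\psi\pmod{\lambda^3}$. The characters for $E$ and $E'$ are $\psi\theta$ and $\psi\bar\theta$, where $\theta$ has values in $\mu_6$. Let $\varphi\colon E'[3^\infty]\to E[3^\infty]$ be a $\Z_3[\zeta]$-antilinear isomorphism. It is $\Gamma_F$-equivariant on $E'[\lambda^3]$. Using the Weil pairing of $\lambda^3$, define
$$\beta(P,Q)=d_3P\cup\varphi\,d_3Q\in\Br F.$$
We show that this class is locally trivial away from $\lambda$ and nontrivial at $\lambda$, which contradicts the reciprocity law.

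Let $v\neq\lambda$ be a finite place. If $\theta$ is unramified at $v$, then so are both factors, and $\beta(P,Q)$ vanishes there. Otherwise the $3$-power torsion of $E(F_v)$ and $E'(F_v)$ is killed by $\lambda$. So modulo $\lambda^3$, the points $P$ and $Q$ are congruent to some $T\in E[\lambda]$ and $T'\in E'[\lambda]$. If $T\neq0$, then inertia acts through $\mu_3$ and is transitive on $\lambda^{-1}T\cong\Pi_f$. The same holds for $T'$ and $\Pi_g$. By hypothesis $T$ or $T'$ is zero, so again $\beta(P,Q)$ vanishes at $v$.

Now we work over $F_\lambda=\Q_3(\zeta)$. Over $\Q_3$ we may take $f=t(x^3+2y^3)$. With $D=2t^2$, the curves $E$ and $E'$ are then $x^3+y^3+D^{\pm1}z^3=0$, and their $\lambda$-torsion is $\mu_3$. For a nonzero $\lambda$-torsion point of either curve, the image under $d_1$ is a character that cuts out $F_\lambda(\sqrt[3]D)$. The character $d_1Q$ is nonzero and unramified. By isotropy on $E'$, the valuation of $D$ is divisible by $3$, so we may take $D\in\Z_3^*$. If $D$ were a cube, $C_f$ would be $z^3=2x^3+4y^3$, which has no primitive solution modulo $9$. Hence $F_\lambda(\sqrt[3]D)=F_\lambda(\sqrt[3]2)$, which is the field cut out by $d_1P$. Therefore
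$$P=T+\lambda R\qquad\text{with }0\neq T\in E[\lambda]\text{ and }R\in E(F_\lambda).$$

We first show that $\beta(\lambda R,Q)=\pm\,d_2R\cup\varphi\,d_2Q$ is zero. By isotropy, it suffices to show $\varphi\,d_2Q\in d_2E(F_\lambda)$. Let $\varphi_0\colon E'[3]\to E[3]$ be the average of $\varphi$ and its conjugate under $\Gal(F_\lambda/\Q_3)$. It is antilinear, defined over $\Q_3$, and equal to $\varphi$ on $E'[\lambda]$. So it differs from $\varphi$ by a unit of $\Z[\zeta]/3$, and it is enough to treat $\varphi_0d_2Q\in H^1(\Q_3,E[3])$.

As $D$ is not a cube, $E(\Q_3)[3]=0$. Hence $H^1(\Q_3,E[3])$ is a plane, and the cup product is a nondegenerate symmetric form on it. This form has at most two isotropic lines. One is the image of $H^1(\Q_3,E[\lambda])$, and another is $d_2E(\Q_3)$. They are distinct, because the class $3\in H^1(\Q_3,\mu_3)$ gives the torsor $3x^3+9y^3+Dz^3=0$, which has no $\Q_3$-point. The class $\varphi_0d_2Q$ is isotropic, since $\varphi_0$ preserves the Weil pairing up to sign. It is not on the first line, since $d_1Q\neq0$. So it lies in $d_2E(\Q_3)$, as required.

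It remains to show $\beta(T,Q)\neq0$. Let $\epsilon\colon\Gamma_F\to\F_3$ be the homomorphism $(\psi-\bar\psi)/\lambda^3$ modulo $\lambda$. Choose $y'\in E'[\lambda^4]$ with $\lambda^3\varphi y'=T$, and put $T'=\lambda^3y'$. For $\sigma\in\Gamma_{F_\lambda}$ we have
$$\sigma\varphi y'-\varphi\sigma y'=\theta(\sigma)\big(\psi(\sigma)-\bar\psi(\sigma)\big)\varphi y'=\epsilon(\sigma)T,$$
so $d_3T=\varphi\,d_3T'+\epsilon\otimes T$. The Weil pairings $e$ and $e'$ on the $\lambda^3$-torsion of $E$ and $E'$ are perfect, and for both the adjoint of $a\in\Z[\zeta]$ is $\bar a$. As the modules are cyclic, $e(\varphi x,\varphi y)=e'(ax,y)$ for some $a\in\Z[\zeta]$. Hence $\varphi\,d_3T'\cup\varphi\,d_3Q=d_3(aT')\cup d_3Q=0$. Thus $\beta(T,Q)$ is, up to sign, the norm residue symbol of $\epsilon$ and the nonzero unramified character $d_1Q$.

Since $\epsilon$ is unramified outside $\lambda$, it cuts out $F(\sqrt[3]{\zeta^i\lambda^j})$ for some $i$ and $j$. A prime above $19$ splits in $F(\sqrt[3]\zeta)$. At its Frobenius, $\psi$ takes a value $a+b\zeta\in\Z[\zeta]$ of norm $19$. Then $0<|b|\leq5$, so $9\nmid b$, and $\epsilon$ is nonzero there. Hence $3\nmid j$, and the symbol is nonzero.
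\end{proof}

\begin{proof}[Proof of Theorem \ref{overQ}]
For $W_1$ take
$$f=\tfrac1{23}(x^3-6xy^2-3y^3),\qquad g=\tfrac1{23}(u^3-uv^2-v^3),$$
of discriminants $27/23^3$ and $-1/23^3$. The polynomial $x^3-6x-3$ is Eisenstein at $3$, and its discriminant $621$ lies in $-27\,\Z_3^{*2}$. So it defines a pure cubic extension of $\Q_3$ with discriminant exponent $3$, which must be $\Q_3(\sqrt[3]2)$. The polynomial $u^3-u-1$ is irreducible modulo $3$. It has discriminant $-23$, so no prime is totally ramified in its field.

The curve $C_g$ has the rational point $(3:1:1)$. The curve $C_f$ has good reduction outside $3$ and $23$, and $x^3-6x-3$ has the simple root $-10$ modulo $23$. So $W_1$ has points at all places other than $3$. At $x=u=-2$ its equation reads $s^3=-161$, which is solvable in $\Q_3$ because $-161\equiv1\pmod9$.

Since $\disc f=-27\disc g$, the elliptic curve $C_g$ is the quotient of the Jacobian $E$ of $C_f$ by $E[\lambda]$. Over $\ov\Q$, the action of $\mu_3$ on $C_g$ lifts to $E$ and commutes with translation by $E[\lambda]$. Hence the $\Q$-morphism
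$$C_f\times C_f\cong C_f\times E\to C_f\times C_g\to(C_f\times C_g)/\mu_3$$
is the quotient by a Galois stable group of order $9$.

For $W_2$ take
$$f=325(x^3-5y^3),\qquad g=\tfrac15(u^3+u^2v-4uv^2+v^3).$$
The product of the discriminants is $-27\cdot65^6$. The cubic fields are $\Q(\sqrt[3]5)$ and the cyclic field of conductor $13$, in which $3$ is inert. As $10$ is a cube in $\Q_3$, we have $\Q_3(\sqrt[3]5)=\Q_3(\sqrt[3]2)$. The curve $C_g$ has the rational point $(2:1:1)$, and $C_f$ is isomorphic to $x^3+25y^3+169z^3=0$. This curve has points everywhere locally, since $169/25$, $169$, and $25$ are cubes in $\Q_3$, $\Q_5$, and $\Q_{13}$ respectively, and the reduction is good at all other primes.

So both surfaces have points everywhere locally. Proposition \ref{Hone} and the Hochschild--Serre spectral sequence give $\Br_1W_i=\Br\Q$, and Proposition \ref{nopoints} gives $W_i(\Q)=\emptyset$.
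\end{proof}

\section{Open problems}

\begin{question}
Does every number field $k$ carry a singular K3 surface $Y$ with $Y(\A_k)^{\Br_1}\neq\emptyset$ and $Y(k)=\emptyset$?
\end{question}

\begin{question}[van Luijk]
Can the exceptional place in Theorem \ref{main} be avoided? That is, can a plane cubic without $k$-cubic points have points over all completions of $k$?
\end{question}

\end{document}
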